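\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand\C{\mathbb{C}}
\def\tr{\operatorname{tr}}
\def\DC{\operatorname{DC}}
\def\Pr{{\sf P}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}

\title{Ringing the bell on time (with too little memory)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional quantum system is measured repeatedly, always in the
same way, and we want the outcomes to spell a word for which a
deterministic automaton needs $L>d$ states. Vieira and Budroni
suggested, on numerical evidence, that no universal constant below $1$
bounds the probability of success. We prove this, and find the correct
bound: over all such words, the best probability is
$(d-O(\log^2 d))/L$, uniformly in $L$. For the word $0\dots01$ and
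measurements with one Kraus operator per outcome, the term $\log^2 d$
has the right order when $d/L$ stays away from $0$ and $1$.
\end{abstract}
\maketitle

\section{Introduction}

A night watchman must ring the bell on his $L$-th round, and on none
before. Between rounds he forgets everything except the position of a
dial, and the dial has fewer than $L$ positions. By tossing coins he
can still get it right now and then. Would he do better with a quantum
dial?

To make this precise, define a {\it machine} of dimension $d$ to
consist of a density matrix $\rho$ on $\C^d$ and, for each letter $a$
of a finite alphabet, finitely many $d\times d$ matrices $K_{a,j}$
(the Kraus operators), with $\sum_{a,j}K_{a,j}^*K_{a,j}=I$. Put
$\Phi_a(\rho)=\sum_j K_{a,j}\rho K_{a,j}^*$. The output of the machine
begins with the word $w=w_1\dots w_n$ with probability
\[
\Pr(w)=\tr\,\Phi_{w_n}\cdots\Phi_{w_1}(\rho).
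\]
Probabilistic automata with $d$ states are a special case, and we call
them {\it classical} machines. The {\it deterministic complexity}
$\DC(w)$ is the least number of states of a deterministic automaton
whose output begins with $w$. The watchman's word $0^{L-1}1$ has
complexity $L$: if a state is repeated during the first $L$ steps,
then the $L$-th letter has appeared before.

How large can $\Pr(w)$ be when $d<\DC(w)$? Vieira and Budroni
\cite{VB} studied this numerically and arrived at two predictions: the
probability never exceeds $1/e$ for classical machines, while for
quantum machines there is no universal bound below $1$.

We prove the second prediction (we do not address the first), and
determine the asymptotically best quantum bound for every amount of
missing memory. For all $L>d\ge2$,
\begin{equation}\label{MAIN}
\frac{d-200\log_2^2 d}{L}\;\le\;\sup \Pr(w)\;\le\;\frac dL ,
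\end{equation}
where the supremum is over all machines of dimension $d$ and all words
with $\DC(w)=L$. The lower bound is reached already by the word
$0^{L-1}1$ and a {\it pure} machine, by which we mean a machine on the
alphabet $\{0,1\}$ with a single Kraus operator for the letter $0$.

For this word and pure machines we also identify the second term: when
$d/L$ is bounded away from $0$ and $1$, the optimum is
$(d-\Theta(\log^2d))/L$. When only one state is missing, that is, for
$L=d+1$, the logarithm disappears and the supremum in (\ref{MAIN}) is
$1-\Theta(1/d)$.

The word $0^{L-1}1$ was studied as a model of a ticking clock by
Budroni, Vitagliano and Woods \cite{BVW}, who exhibited a quantum
advantage in small dimensions. Upper bounds for small cases have been
computed by semidefinite programming, for classical machines in
\cite{WBN} and for quantum ones in \cite{VMVB}. We know of no earlier
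proof that the probability can approach $1$. Woods, Silva, P\"utz,
Stupar and Renner \cite{WSPSR} proved that quantum clocks can have much
smaller relative variance than classical ones, but this does not
confine the tick to a single step. The upper bound in (\ref{MAIN}) is a
standard dimension count. It is the quantum counterpart of a theorem of
Norris, Peres and Zhai \cite{NPZ}, by which a Markov chain with $n$
states first hits a given state at time $t$ with probability at most
$n/t$.

\section{Examples}

\begin{example}
This classical machine is taken from \cite{BVW,VB}. Arrange $d$ states
in a row and start from the first. At each step we stay put with
probability $q$ and advance otherwise. We print $1$ on leaving the last
state, and $0$ at all earlier steps. The first $1$ comes at time $d+1$
if we stayed put exactly once, which has probability $dq(1-q)^d$. The
best choice $q=1/(d+1)$ gives $(d/(d+1))^{d+1}$, a little less than
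$1/e$.
\end{example}

\begin{example}\label{ROOTS}
The next machine is a close relative of those examined numerically in
\cite{BVW,VB}. Let $L=d+1$, let $U$ be the diagonal matrix whose
entries are the $L$-th roots of unity other than $1$, and let
$\phi=(1,\dots,1)/\sqrt d$. Start from $\phi$. At each step apply $U$
and ask whether the state is $\phi$, so that $K_1=\phi\phi^*U$ and
$K_0=U-K_1$.

The first $1$ comes at time $k$ with probability $|a_k|^2$, where
$a_k=\phi^*UK_0^{k-1}\phi$. Put $u_k=\phi^*U^k\phi$. Expanding
$(K_0+K_1)^k$ according to the first use of $K_1$, we obtain the
renewal equation for amplitudes (cf.\ \cite{GVWW}):
\[
u_k=\sum_{j=1}^k a_ju_{k-j}\qquad(k\ge1).
\]
Here $u_0=u_L=1$ and $u_1=\dots=u_d=-1/d$. With $A_k=a_1+\dots+a_k$,
this says that $a_k=u_k+A_{k-1}/d$ for $k\le L$. Hence
$1-A_k=(1+1/d)^k$ for $k\le d$, and
\[
\Pr(0^d1)=\left(1-\frac{(1+1/d)^d-1}{d}\right)^2\ge 1-\frac{2(e-1)}{d}.
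\]
Thus no constant below $1$ bounds $\Pr(w)$ for all $d<\DC(w)$.
\end{example}

\section{Preparation: sequences and Blaschke products}

\subsection{Pure machines and linear recurrences}

Let $S$ be the left shift on sequences $f=(f_0,f_1,\dots)$. The
{\it order} of $f$ is the dimension of the span of $f,Sf,S^2f,\dots$,
that is, the least order of a linear recurrence satisfied by $f$. The
order of a sum is at most the sum of the orders. We write $\|f\|$ for
the $\ell^2$ norm.

\begin{lemma}\label{SEQ}
The supremum of $\Pr(0^{L-1}1)$ over pure machines of dimension $d$
equals the supremum of $|f_{L-1}|^2/\|f\|^2$ over nonzero
$f\in\ell^2$ of order at most $d$.
\end{lemma}

\begin{proof}
Given $f$ with $\|f\|=1$, let $H\subset\ell^2$ be the span of its
shifts. For $g\in H$ put $K_0g=Sg$ and $K_1g=g_0f$. Since
$\|Sg\|^2+|g_0|^2=\|g\|^2$, these operators define a pure machine on
$H$. Started from $f$, it prints $0^{L-1}1$ with probability
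$|f_{L-1}|^2$. If $\dim H<d$, add a direct summand on which $K_0=0$ and
$K_1=I$.

Conversely, take a pure machine with $p=\Pr(0^{L-1}1)>0$. By linearity
in $\rho$ we may assume that it starts from a unit vector $\psi$. Put
$R=(I-K_0^*K_0)^{1/2}$. The first $1$ comes at time $k+1$ with
probability $\|RK_0^k\psi\|^2$. Let $v$ be the unit vector in the
direction of $RK_0^{L-1}\psi$, and let $f_k=v^*RK_0^k\psi$. Then
$|f_{L-1}|^2=p$ and $\|f\|\le1$, and $f$ has order at most $d$ by the
Cayley--Hamilton theorem.
\end{proof}

\subsection{A formula for the loss}\label{LOSSSEC}

Identify $\ell^2$ with the Hardy space $H^2$ through generating
functions. Take a pure machine of dimension $d$ with
$p=\Pr(0^{L-1}1)>0$. By the proof above, $p\le|f_{L-1}|^2/\|f\|^2$ for
some $f$ of order $d'\le d$. The span $H$ of the shifts of $f$ is
invariant under $S$. By Beurling's theorem \cite{B}, its orthogonal
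complement is therefore $BH^2$, where $B(z)=\sum b_kz^k$ is a Blaschke
product of degree $d'$.

The functions $z^kB$ form an orthonormal basis of $BH^2$. Hence the
projection of $z^{L-1}$ on $H$ has squared norm
\[
q=1-\sum_{k<L}|b_k|^2=\sum_{k\ge L}|b_k|^2,
\]
and $p\le q$ by the Cauchy--Schwarz inequality. Since $|B|=1$ on the
unit circle, the argument principle gives
\[
\sum_k k|b_k|^2=\frac1{2\pi i}\oint\frac{B'(z)}{B(z)}\,dz=d'.
\]
(This identity is the reason why mean return times of quantum walks are
integers \cite{GVWW}.)

Write $B=F+z^LG$, where $F$ is a polynomial of degree less than $L$,
and let $\D(\sum c_kz^k)=\sum k|c_k|^2$ be the Dirichlet integral. We
have shown that
\begin{equation}\label{LOSS}
\|F\|^2=1-q,\qquad \|G\|^2=q,\qquad \D(F)+\D(G)=d'-Lq\le d-Lp .
\end{equation}

\section{A bound for every word}

Let $w=w_1\dots w_n$ have complexity $L$, so that $L\le n$. Consider
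the suffixes $s_i=w_{i+1}\dots w_n$ for $0\le i<L$. None of them is a
prefix of another. Indeed, suppose that $s_j$ is a prefix of $s_i$,
where $i<j<L$. Take states $1,\dots,j$, let state $k$ print $w_k$, and
let it pass to $k+1$, except that $j$ passes to $i+1$. This automaton
prints $w$ and has fewer than $L$ states, which is impossible.

Now fix a machine. For a word $u=u_1\dots u_k$ put
$E_u=\Phi_{u_1}^*\cdots\Phi_{u_k}^*(I)$. These matrices are positive
semidefinite and satisfy $\sum_aE_{ua}=E_u$. Extending each $s_i$ to
length $n$ in all possible ways produces no word twice, so
$\sum_iE_{s_i}\le I$.

On the other hand, $\Pr(w)=\tr(E_{s_i}\rho_i)$, where
$\rho_i=\Phi_{w_i}\cdots\Phi_{w_1}(\rho)$ is positive semidefinite with
trace at most $1$. Hence $\Pr(w)\le\tr E_{s_i}$ for every $i$. Adding
these $L$ inequalities, we arrive at

\begin{prop}\label{UPPER}
Every machine of dimension $d$ satisfies $\Pr(w)\le d/\DC(w)$ for every
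nonempty word $w$.
\end{prop}

Together with Example \ref{ROOTS}, this shows that for $L=d+1$ the
least probability of failure lies between $1/(d+1)$ and $2(e-1)/d$.

\section{Approaching the bound}

By Lemma \ref{SEQ}, we need a sequence of small order with a tall peak
at $L-1$. Among sequences whose frequencies lie in a fraction $m/L$ of
the circle, the tallest peak carries a fraction $m/L$ of the squared
norm. We modify such a sequence slightly, so that it becomes a sum of
$m$ geometric progressions and a remainder. Then we approximate the
remainder by a sequence of order $O(\log^2m)$.

\subsection{An integral over an arc}

Let $2\le m<L$ be an integer, and put $\alpha=2\pi m/L$,
$\omega=e^{i\alpha}$ and $\eps=1/m$. Integrating along the unit circle
from $1$ to $\omega$, define
\[
f_k=\frac1{2\pi i}\int_1^\omega\frac{\zeta^k\,d\zeta}{\zeta^L+\eps}
=\frac1{2\pi}\int_0^\alpha
\frac{e^{i(k+1)\theta}}{e^{iL\theta}+\eps}\,d\theta .
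\]
The interval $[0,\alpha]$ consists of $m$ full periods of
$e^{iL\theta}$. Over a period, $(1+\eps e^{-iL\theta})^{-1}$ has mean
$1$, and its squared modulus has mean $(1-\eps^2)^{-1}$. Using Bessel's
inequality for the norm, we get
\begin{equation}\label{PEAK}
f_{L-1}=\frac mL,\qquad
\|f\|\le\sqrt{\frac{m}{L(1-\eps^2)}}
\le\left(1+\frac1m\right)\sqrt{\frac mL}.
\end{equation}

Close the arc by the two radii ending at $1$ and $\omega$. On both of
them $\zeta^L=|\zeta|^L$. The resulting sector contains exactly $m$
roots $\zeta_1,\dots,\zeta_m$ of $\zeta^L+\eps$, all simple. By the
residue theorem,
\begin{equation}\label{RES}
f_k=\sum_{j=1}^m\frac{\zeta_j^k}{L\zeta_j^{L-1}}+r_k,\qquad
r_k=\frac{\omega^{k+1}-1}{2\pi i}\int_0^1\frac{t^k\,dt}{t^L+\eps}.
\end{equation}
The first term is a sequence of order at most $m$.

\subsection{Approximating the remainder}

For a sequence $x$, define $Tx$ by $(Tx)_k=(\omega^{k+1}-1)x_k$. The
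operator $T$ has norm at most $2$ on $\ell^2$, and it at most doubles
the order. Since $\omega^L=1$, we always have $(Tx)_{L-1}=0$.

The proof of the next lemma uses poles that approach the singularity
geometrically, a device that goes back to Newman \cite{N}.

\begin{lemma}\label{REM}
There is a sequence $x\in\ell^2$ of order at most $45\log_2^2m$ such
that $\|r-Tx\|\le31/\sqrt{mL}$.
\end{lemma}

\begin{proof}
For $|t|<1$ let $v_t=(1,t,t^2,\dots)$, so that
$\|v_t\|\le(1-|t|)^{-1/2}$. Then
\[
r=\int_0^1 c(t)\,Tv_t\,dt,\qquad
c(t)=\frac1{2\pi i(t^L+\eps)},\qquad |c(t)|\le m .
\]
We have $|\omega^{k+1}-1|\le(k+1)\alpha$, and for $0\le t<1$,
\[
\sum_k(k+1)^2t^{2k}=\frac{1+t^2}{(1-t^2)^3}\le(1-t)^{-3}.
\]
Therefore
\begin{equation}\label{TV}
\|Tv_t\|\le\min\bigl(2(1-t)^{-1/2},\ \alpha(1-t)^{-3/2}\bigr).
\end{equation}

Put $J=\lceil8\log_2m\rceil$, $n=\lceil4\log_2m\rceil$ and
$\sigma_j=2^{-j}\min(1,m^5/L)$. We first discard the two ends of the
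integral. Since $\sigma_J\le m^{-3}/L$, by (\ref{TV}) the part with
$1-t<\sigma_J$ has norm at most
\[
4m\sqrt{\sigma_J}\le\frac4{\sqrt{mL}}.
\]
The part with $1-t>\sigma_0$ is empty unless $\sigma_0=m^5/L$, in which
case its norm is at most
\[
\frac{2m\alpha}{\sqrt{\sigma_0}}=\frac{4\pi}{\sqrt{mL}}.
\]

What remains is the union of the intervals
$I_j=[1-2\sigma_j,1-\sigma_j]$ for $1\le j\le J$. Let
$t_j=1-3\sigma_j/2$ be the midpoint of $I_j$, and note that
$t_j\ge1/4$. In the complex disc $|t-t_j|\le\sigma_j$, the
$\ell^2$-valued function $v_t$ is analytic and has norm at most
$\sqrt{2/\sigma_j}$. Let $v_{t,j}$ be the sum of the first $n$ terms of
its Taylor series at $t_j$. By Cauchy's estimate,
\[
\|v_t-v_{t,j}\|\le2^{1-n}\sqrt{2/\sigma_j}\qquad(t\in I_j).
\]
Define
\[
x=\sum_{j=1}^J\int_{I_j}c(t)\,v_{t,j}\,dt .
\]
Replacing $v_t$ by $v_{t,j}$ on each $I_j$ changes $r$ by at most
\[
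\sum_{j=1}^J2m\sigma_j\cdot2^{1-n}\sqrt{2/\sigma_j}
\le14\,m\,2^{-n}\sqrt{\sigma_0}\le\frac{14}{\sqrt{mL}}.
\]
The three errors add up to less than $31/\sqrt{mL}$.

Finally, the $k$-th entry of the $j$-th summand of $x$ is $t_j^k$ times
a polynomial in $k$ of degree less than $n$. So $x$ has order at most
$nJ\le45\log_2^2m$.
\end{proof}

Let $g=f-r+Tx$. By (\ref{RES}), this sequence has order at most
$m+90\log_2^2m$. Both $r$ and $Tx$ vanish at $k=L-1$, so the peak is
unchanged: $g_{L-1}=m/L$. By (\ref{PEAK}) and Lemma \ref{REM}, we have
$\|g\|\le(1+32/m)\sqrt{m/L}$. Hence
\[
\frac{|g_{L-1}|^2}{\|g\|^2}\ge\frac mL\left(1+\frac{32}m\right)^{-2}
\ge\frac{m-64}L .
\]
We take $m=d-\lceil90\log_2^2d\rceil$ and apply Lemma \ref{SEQ}. (If
this $m$ is less than $2$, the bound below is negative and there is
nothing to prove.) This gives

\begin{prop}\label{LOWER}
For all $L>d\ge2$ there is a pure machine of dimension $d$ with
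\[
\Pr(0^{L-1}1)\ge\frac{d-200\log_2^2d}{L}.
\]
\end{prop}

Propositions \ref{UPPER} and \ref{LOWER} together prove (\ref{MAIN}).

\section{The second term}

We now show that pure machines cannot avoid losing $\log^2d$. If the
loss is small, then the polynomial $F$ of Section \ref{LOSSSEC} is
large on one part of the circle and tiny on almost all the rest. For an
analytic function this forces a large Dirichlet integral.

Let $\mu$ be normalized arc length on the unit circle. Carleson's
formula \cite{C} expresses $\D(F)$, for nonzero $F\in H^2$, as a sum of
nonnegative terms. Keeping only the term of the outer factor, it gives
\begin{equation}\label{CARL}
\D(F)\ge\iint
\frac{\bigl(|F(\zeta)|^2-|F(\xi)|^2\bigr)
\bigl(\ln|F(\zeta)|-\ln|F(\xi)|\bigr)}{|\zeta-\xi|^2}
\,d\mu(\zeta)\,d\mu(\xi).
\end{equation}
We combine this with an elementary fact about sets.

\begin{lemma}\label{SETS}
Let $X,Y$ be disjoint measurable subsets of the circle with
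$\mu(X)\mu(Y)\ge a>0$ and $\mu(X\cup Y)\ge1-\nu$, where $\nu>0$. Then
\[
\int_X\int_Y\frac{d\mu(\xi)\,d\mu(\zeta)}{|\zeta-\xi|^2}
\ge\frac a{32\pi^2}\left\lfloor\log_2\frac a{2\nu}\right\rfloor .
\]
\end{lemma}

\begin{proof}
Identify the circle with $\mathbb R/\mathbb Z$, and put
\[
\beta(h)=\mu\{x\in X: x+h\notin X\},\qquad
\beta_Y(h)=\mu\{x\in X: x+h\in Y\}.
\]
Then $\beta_Y\ge\beta-\nu$, and the integral in the lemma is at least
$(2\pi)^{-2}\int_0^1\beta_Y(h)h^{-2}\,dh$.

The function $\beta$ is subadditive, so $\beta(h)\ge\beta(nh)/n$ for
every positive integer $n$. Its mean over a period is
$\mu(X)(1-\mu(X))\ge a$. Therefore
\[
\int_{1/n}^{2/n}\frac{\beta_Y(h)}{h^2}\,dh
\ge\frac{n^2}4\left(\frac a{n^2}-\frac\nu n\right)\ge\frac a8
\qquad\text{if } n\le\frac a{2\nu}.
\]
Now sum over $n=2,4,8,\dots$.
\end{proof}

\begin{prop}\label{SECOND}
For every $\gamma>0$ there is a $c>0$ with the following property. If
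$L$ is large enough and $\gamma\le d/L\le1-\gamma$, then every pure
machine of dimension $d$ satisfies
\[
\Pr(0^{L-1}1)\le\frac{d-c\ln^2L}{L}.
\]
\end{prop}

\begin{proof}
Let $p=\Pr(0^{L-1}1)$ and $\Delta=d-Lp$. We may assume that
$\Delta\le\ln^2L$. We use the notation of Section \ref{LOSSSEC}, and
take $L$ large in terms of $\gamma$ throughout. Since $p\le q\le d/L$,
both $\|F\|^2$ and $\|G\|^2$ are at least $\gamma/2$.

Put $\delta=L^{-1/2}\ln L$. We first show that
\begin{equation}\label{FG}
\int|FG|\,d\mu\le16\delta .
\end{equation}
Let $n=\lfloor L/4\rfloor$. Let $F_0$ and $G_0$ consist of the terms of
$F$ and $G$ of degree at most $n$, and put $B_0=F_0+z^LG_0$. By
(\ref{LOSS}),
\[
\|B-B_0\|^2=\|F-F_0\|^2+\|G-G_0\|^2\le\frac\Delta{n+1}\le4\delta^2 .
\]
As $|B|=1$ on the circle and $\|B_0\|\le1$, the function
\[
W=z^{-L}\bigl(|B_0|^2-1\bigr)
=G_0\overline{F_0}+z^{-L}\bigl(|F_0|^2+|G_0|^2-1\bigr)
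+z^{-2L}F_0\overline{G_0}
\]
has $L^1$ norm at most $4\delta$. The first term on the right has
frequencies in $[-n,n]$, and the other two have frequencies at most
$-3n$.

The de la Vall\'ee Poussin kernel has $L^1$ norm at most $3$, and its
Fourier coefficients are $1$ on $[-n,n]$ and $0$ outside $[-2n,2n]$.
Its convolution with $W$ is $G_0\overline{F_0}$, so
$\int|F_0G_0|\,d\mu\le12\delta$. Passing from $F_0G_0$ to $FG$ costs at
most $4\delta$, which proves (\ref{FG}).

Let $\eta=L^{-1/4}$. By (\ref{FG}), we have $|FG|\le\eta$ outside a set
of measure at most $\nu=16L^{-1/4}\ln L$. Since $|F|+|G|\ge1$ on the
circle, every point with $|FG|\le\eta$ lies in one of the disjoint sets
\[
X=\{|F|\ge\tfrac12,\ |G|\le2\eta\},\qquad
Y=\{|G|\ge\tfrac12,\ |F|\le2\eta\}.
\]
Neither set is small. Indeed, $|F|\le1+|G|$, so by (\ref{FG}) and the
Cauchy--Schwarz inequality,
\[
\frac\gamma2\le\int|F|^2\,d\mu\le\int|F|\,d\mu+16\delta
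\le2\eta+\sqrt{\mu(X)+\nu}+16\delta .
\]
Hence $\mu(X)\ge\gamma^2/5$, and in the same way
$\mu(Y)\ge\gamma^2/5$.

The numerator in (\ref{CARL}) is nonnegative everywhere, and on
$X\times Y$ it is at least
\[
\left(\frac14-4\eta^2\right)\ln\frac1{4\eta}\ge\frac{\ln L}{25}.
\]
By (\ref{LOSS}), (\ref{CARL}) and Lemma \ref{SETS} with
$a=\gamma^4/25$,
\[
\Delta\ge\D(F)\ge\frac{\ln L}{25}\cdot\frac a{32\pi^2}
\left\lfloor\log_2\frac a{2\nu}\right\rfloor\ge c\ln^2L .
\qedhere
\]
\end{proof}

\section{Concluding remarks}

1. At the price of one extra dimension, the machines of Proposition
\ref{LOWER} are ordinary quantum walks. The map $g\mapsto(Sg,g_0)$ is
an isometry from $H$ into $H\oplus\C$, so it extends to a unitary
operator on $H\oplus\C$. We apply this operator repeatedly and test the
last coordinate after each step. Consequently, the largest probability
that a monitored quantum walk in dimension $n$ is first detected in a
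given state at time $t>n$ is $(1-o(1))\,n/t$ as $n\to\infty$, uniformly
in $t$.

\medskip

2. The sequences of order at most $d$ in $\ell^2$ are the Taylor
coefficients of rational functions of type $(d-1,d)$ with no poles in
the closed unit disc. So by Lemma \ref{SEQ}, our results also describe
the best approximation of $z^{L-1}$ in $H^2$ by such functions. When
$d/L$ is bounded away from $0$ and $1$, the squared error is
$1-d/L+\Theta(L^{-1}\log^2L)$.

\medskip

3. Two finer questions are left open.

\medskip

\noindent{\bf Problem:} We proved Proposition \ref{SECOND} only for
pure machines. Does it hold for all machines, or can decoherence reduce
the loss below $\log^2d$?

\medskip

\noindent{\bf Problem:} Let $p_d$ be the best probability of printing
$0^d1$ in dimension $d$. Does $d(1-p_d)$ converge, and if so, where
between $1$ and $2(e-1)$ is the limit?

\begin{thebibliography}{99}

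\bibitem{B} A. Beurling, On two problems concerning linear
transformations in Hilbert space, {\it Acta Math.} {\bf 81} (1949),
239--255.

\bibitem{BVW} C. Budroni, G. Vitagliano and M. P. Woods, Ticking-clock
performance enhanced by nonclassical temporal correlations, {\it Phys.
Rev. Research} {\bf 3} (2021), 033051.

\bibitem{C} L. Carleson, A representation formula for the Dirichlet
integral, {\it Math. Z.} {\bf 73} (1960), 190--196.

\bibitem{GVWW} F. A. Gr\"unbaum, L. Vel\'azquez, A. H. Werner and
R. F. Werner, Recurrence for discrete time unitary evolutions,
{\it Comm. Math. Phys.} {\bf 320} (2013), 543--569.

\bibitem{N} D. J. Newman, Rational approximation to $|x|$,
{\it Michigan Math. J.} {\bf 11} (1964), 11--14.

\bibitem{NPZ} J. Norris, Y. Peres and A. Zhai, Surprise probabilities
in Markov chains, {\it Combin. Probab. Comput.} {\bf 26} (2017),
603--627.

\bibitem{VB} L. B. Vieira and C. Budroni, Temporal correlations in the
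simplest measurement sequences, {\it Quantum} {\bf 6} (2022), 623.

\bibitem{VMVB} L. B. Vieira, S. Milz, G. Vitagliano and C. Budroni,
Witnessing environment dimension through temporal correlations,
{\it Quantum} {\bf 8} (2024), 1224.

\bibitem{WBN} M. Weilenmann, C. Budroni and M. Navascu\'es,
Optimization of time-ordered processes in the finite and asymptotic
regimes, {\it PRX Quantum} {\bf 5} (2024), 020351.

\bibitem{WSPSR} M. P. Woods, R. Silva, G. P\"utz, S. Stupar and
R. Renner, Quantum clocks are more accurate than classical ones,
{\it PRX Quantum} {\bf 3} (2022), 010319.

\end{thebibliography}

\end{document}
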